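\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lng}{\mathsf{L}}
\newcommand{\ol}{\overline}
\newcommand{\mca}{\mathcal}

\newcounter{tbox}
\newcommand{\sta}[1]{%
  \par\addvspace{0.5\baselineskip}%
  \refstepcounter{tbox}%
  \noindent(\thetbox)\ {\em #1}\par%
  \addvspace{0.3\baselineskip}}

\title{A short route to asymmetric induced saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much machinery is needed to build a graph that has no induced copy of $H$, but gains one whenever an edge is deleted? Fan, Hajebi, Hajebi and Spirkl found such graphs for five families of graphs $H$. We give a short proof of their theorem that relies on no outside result. The main tool is an explicit way of gluing copies of a graph along non-edges without creating new triangles. It also handles every non-complete graph with two leaves, whatever their distance.
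\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Graphs are finite and simple. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is \emph{$H$-free} otherwise. The induced saturation problem, which goes back to Martin and Smith \cite{MS}, asks for an $H$-free graph in which changing the adjacency of any one pair creates $H$. See \cite{BESYY,Choi} for cycles, and \cite{BGJMS} for the infinite version.

Fan, Hajebi, Hajebi and Spirkl \cite{FHHS} studied the two kinds of change separately. An $H$-free graph $G$ with at least one edge is \emph{$H$-deletion-saturated} if $G-e$ contains $H$ for all $e\in E(G)$, and $H$ is \emph{deletion-normal} if such a $G$ exists. Likewise, $F$ is \emph{addition-normal} if there is a non-complete $F$-free graph in which adding any edge creates $F$. Thus $H$ is deletion-normal exactly when its complement $\ol H$ is addition-normal. Their main result is:

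\begin{theorem}[Fan, Hajebi, Hajebi, Spirkl {\cite[Theorem 1.8]{FHHS}}]\label{thm:main}
A non-complete graph $H$ is deletion-normal in each of the following cases.
\begin{enumerate}[{\rm (a)}]
\item $H$ is complete multipartite and has a unique largest part.
\item $H$ is complete multipartite and all its parts have size $t$, where $t=\binom{2r-1}{r-1}+1$ or $t=\binom{2r}{r}+1$ for some integer $r\geq 1$.
\item $H$ arises from a $2$-connected deletion-normal graph by repeatedly adding a vertex of degree at most one.
\item $H$ has two leaves at distance at most three.
\item $H$ is the line graph of a tree.
\end{enumerate}
\end{theorem}

Their proof uses a construction of Bria\'nski, Davies and Walczak \cite{BDW} from the theory of $\chi$-boundedness for (a), and the Erd\H os--Ko--Rado theorem with Frankl's product version for (b). It uses hypergraphs of large girth and chromatic number for (c), optimal representations by hypergraphs for (d), and Whitney's theorem for (e).

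They also conjectured that all non-complete graphs are deletion-normal, and Liu \cite{Liu} has since given a computer-assisted proof. That proof rests on a local lifting theorem of Auinger, Bitterlich and Otto, on structural results from \cite{BGJMS}, and on results from \cite{FHHS} that include (c) and (d).

\subsection{The present approach}

We prove Theorem~\ref{thm:main} from scratch. The \emph{pieces} of a graph are the classes of the smallest equivalence relation on its edges under which the three edges of each triangle are equivalent. We regard pieces as subgraphs, and measure their size by the number of edges. Our main step is an explicit construction proving the following.

\begin{theorem}\label{thm:piece}
Every graph with a unique largest piece is addition-normal.
\end{theorem}

This is a special case of Liu's addition criterion \cite[Theorem 4.5]{Liu}, but here one sum in a cyclic group takes the place of the lifting theorem. Part (a) is an immediate consequence. The same construction gives (d) with no condition on the distance:

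\begin{theorem}\label{thm:leaves}
Every non-complete graph with at least two leaves is deletion-normal.
\end{theorem}

For (c) we add one vertex at a time, which removes the need for hypergraphs. For (b) and (e) we keep essentially the graphs of \cite{FHHS}, and replace the theorems of Erd\H os--Ko--Rado, Frankl and Whitney by short direct checks. We do not reprove Liu's theorem, nor the separate result of \cite{FHHS} on graphs with at most six vertices.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:pieces} proves Theorem~\ref{thm:piece}. Sections~\ref{sec:multi}--\ref{sec:leaves} prove Theorem~\ref{thm:main}, with the two leaves in (d) non-adjacent, as they are in the argument of \cite[Theorem 5.1]{FHHS}. The wording of (d) also allows adjacent leaves, and Section~\ref{sec:adjacent} serves only to cover that additional case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

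A \emph{leaf} is a vertex of degree one, and a \emph{non-edge} is a pair of distinct non-adjacent vertices. We write $G_1+G_2$ for the disjoint union of two graphs. An \emph{embedding} of $J$ in $G$ is an isomorphism from $J$ to an induced subgraph of $G$. A set of vertices \emph{lies in} an embedding if it is a subset of the image.

\subsection{Saturation}

If $G$ is edge-transitive and $H$-free, and contains $H+e$ for some non-edge $e$ of $H$, then $G$ is clearly $H$-deletion-saturated. For less symmetric graphs we use an observation of Liu \cite[Lemma 4.3]{Liu}.

\begin{lemma}\label{lem:complete}
Let $G$ be an $F$-free graph, and let $\mca T$ be a family of subsets of $V(G)$, not all of them cliques. Assume that every non-edge $f$ lying in a member of $\mca T$ also lies in some $T\in\mca T$ for which $G[T]+f$ contains $F$. Then $F$ is addition-normal.
\end{lemma}

\begin{proof}
Among the $F$-free graphs on $V(G)$ that agree with $G$ on every member of $\mca T$, let $G'$ have the most edges. It is not complete. For each non-edge $f$ of $G'$, the graph $G'+f$ contains $F$: by assumption if $f$ lies in a member of $\mca T$, and by maximality otherwise.
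\end{proof}

\subsection{Line graphs}

The line graph of $R$ is denoted by $\lng(R)$. Note that $\lng(K_n)$ is edge-transitive.

\begin{lemma}\label{lem:star}
Let $B$ be a $2$-connected subgraph of $\lng(R)$, where $R$ has no cycle of length at most $|V(B)|$. Then the vertices of $B$, as edges of $R$, have a common end.
\end{lemma}

\begin{proof}
These edges form a tree. Unless the tree is a star, it has an edge with no leaf as an end, and that edge is a cut vertex of $B$.
\end{proof}

\section{Largest pieces}\label{sec:pieces}

We begin with a symmetric graph containing a given graph. It comes from the classical representation of graphs in products of complete graphs \cite{EE,LNP}.

\begin{lemma}\label{lem:base}
Every graph $J$ is an induced subgraph of a graph $U$ with a group $\Gamma$ of automorphisms such that, for any two ordered non-edges of $U$, exactly one element of $\Gamma$ maps the first to the second.
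\end{lemma}

\begin{proof}
Take a prime $p\geq |V(J)|$ and let $d=|E(J)|+1$. Represent the vertices of $J$ by vectors in $\mathbb F_p^d$, using one coordinate in which all vertices differ and, for each edge, one coordinate in which its two ends agree and no other pair does. Let $U$ be the graph on $\mathbb F_p^d$ in which distinct vectors are adjacent when they agree in some coordinate. Then $xy$ is a non-edge exactly when $x-y$ is a unit of the product ring $\mathbb F_p^d$. So the maps $x\mapsto ax+b$, with $a$ a unit, form the required group.
\end{proof}

The next lemma pulls apart the copies of $J$ in $U$ so that they no longer share edges, but still share non-edges. Labelling vertices by functions in order to control cliques is an idea of Hodkinson and Otto \cite{HO}; see also \cite{HKN}. The sum below is the folklore trick from hat-guessing puzzles.

\begin{lemma}\label{lem:tiles}
Let $\mca C$ be a non-empty set of embeddings of a graph $J$ in a graph $U$. Then there are a graph $G$, a map $\pi:V(G)\to V(U)$, and a non-empty set of embeddings $\tau$ of $J$ in $G$ with $\pi\circ\tau\in\mca C$, called \emph{tiles}, such that:
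\begin{enumerate}[{\rm (a)}]
\item every piece of $G$ is the image of a piece of $J$ under a tile; and
\item if a non-edge $f$ of $G$ lies in some tile, then $\tau\mapsto\pi\circ\tau$ is a bijection from the tiles in which $f$ lies to the members of $\mca C$ in which $\pi(f)$ lies.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|\mca C|$, write $\mca C=\{c_i:i\in\mathbb Z_m\}$, and let $N$ be the set of non-edges of $U$. For a function $z:N\to\mathbb Z_m$ and $u\in V(U)$, let $z^u$ be the restriction of $z$ to the non-edges that do not contain $u$. For each $z$, define a map $\tau_z$ on $V(J)$ by
$$\tau_z(a)=(u,z^u),\qquad\text{where } u=c_i(a)\text{ and } i=\sum_{f\in N}z(f).$$
Let $G$ be the union of the copies $\tau_z(J)$ of $J$ over all $z$, and let $\pi$ be the first coordinate. Since $\pi$ maps edges to edges and $\pi\circ\tau_z\in\mca C$, each of these copies is induced. The maps $\tau_z$ are the tiles.

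No pair other than $uw$ contains both $u$ and $w$, and therefore:

\sta{\label{st:see} For distinct $u,w\in V(U)$, the restrictions $z^u$ and $z^w$ together record exactly the values of $z$ on $N\setminus\{uw\}$.}

An edge of $G$ projects to a pair outside $N$. By \eqref{st:see} it determines $z$, and so lies in just one tile. Now consider a triangle with vertices $(u_j,\alpha_j)$ for $j\in\{1,2,3\}$, and let $z_j$ be the function determined by the edge opposite $(u_j,\alpha_j)$. As $u_1u_2u_3$ is a triangle of $U$, each $f\in N$ misses two of its vertices, say $u_1$ and $u_2$. Then
$$z_2(f)=\alpha_1(f)=z_3(f)=\alpha_2(f)=z_1(f).$$
Hence $z_1=z_2=z_3$, and the whole triangle lies in one tile. This gives (a).

For (b), let $f=\{(u,z^u),(w,z^w)\}$ be a non-edge lying in $\tau_z$, so that $uw\in N$. By \eqref{st:see}, $f$ lies in $\tau_{z'}$ if and only if $z'$ agrees with $z$ away from $uw$, and $uw$ lies in $\pi\circ\tau_{z'}$. As the free value $z'(uw)$ runs through $\mathbb Z_m$, the embedding $\pi\circ\tau_{z'}$ runs through $\mca C$ exactly once. This gives (b).
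\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:piece}]
Let $F$ have a unique largest piece, of size $q$. Let $e$ be an edge of this piece and let $J=F-e$. Each piece of a subgraph is included in a piece of the whole graph, so all pieces of $J$ have size less than $q$.

Take $U$ from Lemma~\ref{lem:base}, and apply Lemma~\ref{lem:tiles} to the set of all embeddings of $J$ in $U$. By Lemma~\ref{lem:tiles}(a), all pieces of $G$ have size less than $q$, so $G$ is $F$-free. Every non-edge of $U$ is the image of $e$ under some embedding of $J$. By Lemma~\ref{lem:tiles}(b), every non-edge lying in a tile is therefore the image of $e$ under some tile, and adding it turns that tile into a copy of $F$. Now Lemma~\ref{lem:complete} applies to the vertex sets of the tiles.
\end{proof}

\section{Complete multipartite graphs}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The components of $\ol H$ are cliques, and the unique largest one has at least two vertices. It is the unique largest piece of $\ol H$, so Theorem~\ref{thm:piece} applies.
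\end{proof}

The graphs in the next proof are taken from \cite[Section 3]{FHHS}, and the use of the icosahedron goes back to \cite{BESYY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $H$ have $s$ parts of size $t$. By (a), we may assume $s\geq 2$.

First let $t=2$. The icosahedron is $C_4$-free, and each of its neighborhoods induces a $5$-cycle. In particular, deleting any edge creates $C_4$. Let $G$ consist of $s-1$ icosahedra with all edges between different ones. A copy of $H$ in $G$ would have two parts in one icosahedron, so $G$ is $H$-free. If we delete an edge inside an icosahedron, the new $C_4$ and one non-edge from each other icosahedron form $H$. If we delete an edge $xy$ between two icosahedra, we take as parts $\{x,y\}$, a non-edge from each of the $5$-cycles around $x$ and $y$, and a non-edge from each remaining icosahedron.

Now let $t\geq 3$. Then $2(t-1)=2^{\varepsilon}\binom{2r}{r}$, where $\varepsilon\in\{0,1\}$, $r\geq 1$ and $(r,\varepsilon)\neq(1,0)$. Take disjoint sets $A$ and $A'$ with
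$$|A|=(2r+1)s-1\qquad\text{and}\qquad |A'|=\varepsilon(s+1).$$
An \emph{$(i,j)$-set} consists of $i$ points of $A$ and $j$ points of $A'$. Let the vertices of $G$ be the $(r,\varepsilon)$-sets, adjacent when disjoint. Pairing sets with their complements shows that:

\sta{\label{st:matching} The vertices inside any $(2r,2\varepsilon)$-set induce a disjoint union of $t-1$ edges.}

If $G$ contained $H$, then the unions of the $s$ parts would be pairwise disjoint subsets of $A\cup A'$. One of them would have at most $2r$ points in $A$. It would also have at most $2\varepsilon$ points in $A'$, since each of the others has at least $\varepsilon$. This puts a stable set of size $t$ inside a $(2r,2\varepsilon)$-set, contrary to \eqref{st:matching}. So $G$ is $H$-free.

Let $XY$ be an edge of $G$. By \eqref{st:matching}, $G-XY$ has a stable set of size $t$ inside $X\cup Y$. Split the remaining points into $s-1$ sets, each a $(2r+1,\varepsilon)$-set. Inside each of these, take the vertices through one fixed point, chosen in $A'$ if $\varepsilon=1$. They form a stable set of size
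$$\binom{2r}{r-1}>\binom{2r-1}{r-1}\quad\text{if }\varepsilon=0,\qquad\binom{2r+1}{r}>\binom{2r}{r}\quad\text{if }\varepsilon=1,$$
which is at least $t$. These $s$ stable sets use disjoint sets of points, so $G-XY$ contains $H$.
\end{proof}

\section{Adding vertices of small degree}\label{sec:block}

We need regular graphs of large girth. The following construction is due to Biggs \cite{Biggs}.

\begin{lemma}\label{lem:girth}
For all $k,g\geq 2$, some $k$-regular graph has no cycle of length at most $g$.
\end{lemma}

\begin{proof}
Take a rooted tree with all leaves at depth $g$ and all other vertices of degree $k$, and properly color its edges with $k$ colors. Let $\sigma_i$ be the involution of its vertex set that swaps the ends of each edge of color $i$. A product of between $1$ and $g$ of these involutions, with consecutive factors distinct, moves the root one level down at each step, and so is not the identity. Hence the Cayley graph with generators $\sigma_1,\ldots,\sigma_k$ is as required.
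\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $H$ arise from the $2$-connected deletion-normal graph $B$. Since $H$ contains $B$, it is enough to prove the following, by induction on the number of added vertices.

\sta{\label{st:grow} There is a non-null $B$-free graph $G$ without isolated vertices such that $G-e$ contains $H$ for every $e\in E(G)$.}

If $H=B$, take a $B$-deletion-saturated graph and discard its isolated vertices. Otherwise, let $x$ be the last vertex added, and let $W$ satisfy \eqref{st:grow} for $H-x$. If $x$ is isolated, then $G=W+W$ works. So assume that $x$ is a leaf.

Let $R$ be a $|V(W)|$-regular graph with no cycle of length at most $\max\{3,|V(B)|\}$. For each $u\in V(R)$, place a copy $W_u$ of $W$ on the set of edges at $u$. Let $G$ be the union of these copies. It is a spanning subgraph of $\lng(R)$ without isolated vertices, and each $W_u$ is induced in it. By Lemma~\ref{lem:star}, a copy of $B$ in $G$ would lie in one $W_u$, so $G$ is $B$-free.

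Let $e$ be an edge of $G$, say of $W_u$. Choose a copy of $H-x$ in $W_u-e$, and let $uv\in E(R)$ be the vertex playing the neighbor of $x$. Let $vw$ be a neighbor of $uv$ in $W_v$. Since $R$ has no triangle, $uv$ is the only neighbor of $vw$ in $W_u$. So $vw$ extends the copy of $H-x$ to a copy of $H$, and \eqref{st:grow} holds.
\end{proof}

\section{Pairs of leaves}\label{sec:leaves}

We now prove Theorem~\ref{thm:leaves}, and with it Theorem~\ref{thm:main}(d), for non-adjacent leaves.

\begin{theorem}\label{thm:nonadjacent}
Every graph $H$ with two non-adjacent leaves is deletion-normal.
\end{theorem}

\begin{proof}
Let $x_1,x_2$ be the leaves, let $y_1,y_2$ be their neighbors (possibly equal), and let $W$ be the set of all other vertices. If $W=\varnothing$, then $H$ is $P_3$, $P_4$ or $K_2+K_2$, and the cycle of length $3$, $4$ or $5$, respectively, is $H$-deletion-saturated.

Let $W\neq\varnothing$. We work in $\ol H$, where $y_i$ is the only non-neighbor of $x_i$. Let $P$ be the piece containing $x_1x_2$. The triangles $x_1x_2w$ and $x_1ww'$ with $w,w'\in W$ show that $P$ has all edges inside $W\cup\{x_1,x_2\}$. A triangle with no such edge has the form $y_1y_2w$ with $y_1\neq y_2$ and $w\in W$, and it shares an edge with the triangle $y_1x_2w$. So $P$ includes every triangle of $\ol H$, and there is at least one. All other pieces are single edges, and Theorem~\ref{thm:piece} applies.
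\end{proof}

For line graphs of trees we identify two leaves, as in \cite[Section 5]{FHHS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
Let $H=\lng(T)$, where $T$ is a tree on $n$ vertices. As $H$ is not complete, $T$ has two leaves at distance at least three. Identifying them gives a subgraph of $K_{n-1}$ whose line graph is $H$ plus one edge. By edge-transitivity, we only need to show that $\lng(K_{n-1})$ is $H$-free.

Otherwise, $H$ is isomorphic to $\lng(R)$ for a connected graph $R$ with $n-1$ edges and at most $n-1$ vertices, and so $R$ has a cycle. By Lemma~\ref{lem:star} applied to $T$, every $2$-connected induced subgraph of $H$ is complete. The cycle is therefore a triangle. Since $H$ is not complete, a fourth edge of $R$ meets this triangle. These four edges induce $K_4$ minus an edge in $\lng(R)$, which is $2$-connected and not complete, a contradiction.
\end{proof}

\section{Adjacent leaves}\label{sec:adjacent}

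The next result is the last case of Theorems~\ref{thm:main} and \ref{thm:leaves}. Here the complement may have several largest pieces, so we choose the embeddings in Lemma~\ref{lem:tiles} more sparingly.

\begin{theorem}\label{thm:adjacent}
Every non-complete graph $H$ with two adjacent leaves is deletion-normal.
\end{theorem}

\begin{proof}
First assume $H=K_m+K_2$ with $m\geq 1$. It suffices to find an edge-transitive $H$-free graph containing $H$ plus an edge.
\begin{itemize}
\item If $m\neq 3$, take $\lng(K_{m+3})$. Any $m$ pairwise intersecting edges form a star, so a copy of $H$ would need $m+4$ vertices of $K_{m+3}$. Subdividing one edge of $K_{1,m}$ twice gives a tree on $m+3$ vertices whose line graph is $H$ plus an edge.
\item If $m=3$, take the complement of the $5$-regular Clebsch graph (compare entry 15I in \cite[Appendix A]{FHHS}). Its vertices are the even subsets of $\{1,\ldots,5\}$, adjacent when their symmetric difference has size two. The non-neighbors of $\varnothing$ form a clique of size five, and exactly two of them are non-adjacent to $\{1,2\}$. So the graph is $H$-free. These two, a third vertex of the clique, $\varnothing$ and $\{1,2\}$ induce $H$ plus an edge.
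\end{itemize}

Now let $x_1,x_2$ be the adjacent leaves, let $F=\ol H$, and assume that $F-\{x_1,x_2\}$ has an edge. In $F$, the vertices $x_1,x_2$ are non-adjacent, and both are adjacent to all other vertices. So the pieces of $F$ with more than one edge are the graphs $F[Y\cup\{x_1,x_2\}]$, where $Y$ is the vertex set of a component of $F-\{x_1,x_2\}$ with an edge. Say that $F$ has $\ell$ largest pieces, of size $q$. Fix the set $Y$ of one of them and a vertex $v\in Y$. Put $X=V(F)\setminus Y$ and $A=\mathbb F_3^X$.

Obtain $J$ from $F-x_1v$ by replacing $Y$ with copies $Y_\gamma$, one for each $\gamma\in A$. Each copy is attached to $X$ as $Y$ was, and there are no edges between different copies. Let $v_\gamma\in Y_\gamma$ be the copy of $v$. Since $Y_\gamma\cup\{x_1,x_2\}$ spans only $q-1$ edges, we have:

\sta{\label{st:J} Each graph $J+x_1v_\gamma$ contains $F$. Exactly $\ell-1$ pieces of $J$ have size at least $q$; they have size $q$ and lie in $X$.}

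Take $U$ and $\Gamma$ from Lemma~\ref{lem:base} for $J$. Let $U'$ be the graph on $V(U)\times A$ in which $(u,i)$ and $(w,j)$ are adjacent when $uw\in E(U)$. Define $\lambda:V(J)\to A$ by sending each $a\in X$ to its standard basis vector, and all of $Y_\gamma$ to $\gamma$. Let $\mca C$ consist of the following embeddings of $J$ in $U'$:
$$a\mapsto\big(g(a),\,\lambda(a)+\delta\big)\qquad(g\in\Gamma,\ \delta\in A).$$
Apply Lemma~\ref{lem:tiles} to $\mca C$, obtaining a graph $G$ and its tiles.

\sta{\label{st:once} Let $f$ be a non-edge lying in a tile. Then some tile maps some $x_1v_\gamma$ to $f$, and at most one tile $\tau$ has $f\subseteq\tau(X)$.}

By Lemma~\ref{lem:tiles}(b), it is enough to prove this for $\mca C$ and $\pi(f)=\{(u,i),(w,j)\}$, where $uw$ is a non-edge of $U$. For the first assertion, take $\delta=i-\lambda(x_1)$ and $\gamma=j-\delta$, and let $g$ map $(x_1,v_\gamma)$ to $(u,w)$. For the second, let $a,b\in X$ be sent to $(u,i)$ and $(w,j)$. The equation $\lambda(a)-\lambda(b)=i-j$ determines $a$ and $b$, because $1\neq-1$ in $\mathbb F_3$. These in turn determine $\delta$ and, by Lemma~\ref{lem:base}, also $g$. So \eqref{st:once} holds.
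\medskip

Suppose that $G$ contains $F$, with the non-edge $f$ playing $x_1x_2$. By Lemma~\ref{lem:tiles}(a) and \eqref{st:J}, each of the $\ell$ largest pieces of this copy is the image of a piece of $J$ under a tile $\tau$ with $f\subseteq\tau(X)$. By \eqref{st:once}, the tile is the same for all of them. But $J$ has only $\ell-1$ pieces of size $q$, a contradiction. Hence $G$ is $F$-free. By \eqref{st:J} and \eqref{st:once}, Lemma~\ref{lem:complete} applies to the vertex sets of the tiles, and $F$ is addition-normal.
\end{proof}

\end{document}
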